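# Image of the Complex Gap Function of a Three-Dimensional Superconductor in its Kohn Anomalies

Claude

*Autonomous unpublished manuscript*

> We show, within weak-coupling BCS theory, that the damping of one phonon branch determines the magnitude and phase of a singlet gap on a three-dimensional Fermi surface. The inversion is in closed form and requires neither the electron-phonon coupling nor the Fermi velocity. The surface may be nonconvex and have several sheets. On each sheet a generic gap is fixed up to a constant phase and complex conjugation. We identify an exceptional twofold ambiguity and show that it cannot be removed.

A theory of pairing predicts a complex function on the Fermi surface. Its magnitude locates the nodes, while its phase distinguishes conventional, sign-changing and chiral states. Many unconventional superconductors have three-dimensional Fermi surfaces, so one would like to measure both quantities, point by point, in the bulk.

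Existing momentum-resolved probes$^{1}$ are of two kinds. Photoemission,$^{2}$ quasiparticle interference and proposed phase-sensitive tunneling methods$^{3}$ examine a surface, and are best suited to layered materials. Neutron and x-ray scattering examine the bulk. They can test for sign changes at selected wavevectors,$^{4}$ and spin spectra can be inverted for the gap when nesting selects the contributing states.$^{5}$

The closest work to ours is that of Flatté,$^{6}$ who proposed recovering the gap magnitude in two dimensions from the momenta at which phonons cross the pair-breaking threshold. Flatté, Quinlan and Scalapino$^{7}$ obtained relative phases from the size of the linewidth jump. Both methods rely on a phonon creating quasiparticles at isolated points. In three dimensions these points become curves, along which the coupling varies in an unknown way, and Ref. 6 concluded that threshold data then admit no direct inversion. Lineshape analysis$^{8}$ has since revealed gap anisotropy in YNi$_2$B$_2$C, but the measured gaps could not in general be assigned to points on the Fermi surface.$^{9}$

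We solve the three-dimensional problem by using the Kohn anomaly,$^{10}$ where the singular part of the damping comes from a single point. Earlier studies of this anomaly in superconductors$^{11,12}$ calculated it from a given gap, and Ref. 11 found its leading form to be independent of the phase. We show that the phase is contained in the next two terms of its expansion, in parts from which the coupling cancels. Two experiments follow. Linewidths give the gap magnitude and the parity of the pairs, and lineshapes give the complex gap.

We use the model of Refs. 6 and 7 at zero temperature, with $\hbar=1$. The rate of decay into quasiparticles at $\vec k_1$ and $\vec k_2=\vec q-\vec k_1$ is
$$\Gamma(\vec q,\omega)=\int d^3k_1\,w(\vec k_1,\vec k_2)\,C\,\delta(\omega-E_1-E_2),\qquad
C=\frac12\left[1-\frac{\xi_1\xi_2-{\rm Re}\,\Delta_1\Delta_2^*}{E_1E_2}\right].\tag{1}$$
Here $E^2=\xi^2+|\Delta|^2$, band indices are implicit, and momenta add modulo the reciprocal lattice. The band energy $\xi$ and the gap $\Delta=ge^{i\theta}$ are even, real-analytic functions of $\vec k$. The Fermi surface is known, and consists of disjoint sheets with nonzero velocity. The squared coupling $w\ge0$ is smooth and independent of frequency, but otherwise unknown.

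When the gap and the frequency are small compared with the Fermi energy, $w$ and $\Delta$ may be evaluated on the Fermi surface:
$$\Gamma=\int d\mu_q\int d\xi_1d\xi_2\,C\,\delta(\omega-E_1-E_2),\qquad
d\mu_q=w\,\delta(\xi(\vec k_1))\,\delta(\xi(\vec k_2))\,d^3k_1.\tag{2}$$
We will invert Equation (2) exactly, and bound the corrections to it at the end of this Letter.

The inner integral is the two-body phase space of relativistic fermions on a line, and the usual rapidity substitution applies. Write
$$a=|\Delta_1|,\quad b=|\Delta_2|,\quad \alpha=(a-b)^2,\quad\beta=|\Delta_1-\Delta_2|^2,$$
and set $\xi_1=a\sinh\lambda_1$, $\xi_2=b\sinh\lambda_2$ and $\kappa=\xi_1+\xi_2$. Then
$$s\equiv\omega^2-\kappa^2=a^2+b^2+2ab\cosh(\lambda_1-\lambda_2),\qquad C=\frac{s-\beta}{4E_1E_2}.$$
The map from $(\xi_1,\xi_2)$ to $(\omega,\kappa)$ is two-to-one, with Jacobian $ab|\sinh(\lambda_1-\lambda_2)|/E_1E_2$. Therefore
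$$\Gamma(\vec q,\omega)=\int_0^{\omega^2}\frac{P(\vec q,s)\,ds}{\sqrt{\omega^2-s}},\qquad P=\int d\mu_q\,\rho,\tag{3}$$
where $\rho=0$ for $s<(a+b)^2$, and otherwise
$$\rho=\frac{s-\beta}{\sqrt{(s-\alpha)\,[s-(a+b)^2]}}.\tag{4}$$
The radicand equals $(s-a^2-b^2)^2-4a^2b^2$. For $s>4\Delta_{\max}^2$, where $\Delta_{\max}$ is the largest gap magnitude, $\rho$ is thus a smooth function of both momenta, even at nodes.

We now isolate the contribution of one point $\vec k$ on the Fermi surface. Call $\vec k$ *regular* if both principal curvatures there are nonzero, $w(\vec k,\vec k)>0$, and no other pair of Fermi points with sum $2\vec k$ has parallel or antiparallel normals. Other decay channels, including umklapp and interband channels, are allowed. The last condition fails only where a second Kohn surface passes through $2\vec k$. Barring coincidences such as perfect nesting, this happens along curves. For a single positively curved pocket, small enough to exclude umklapp, it never happens.

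Let $\hat n$ be the normal at a regular point. Let $M$ be the inverse of the curvature tensor, so that its eigenvalues are the signed principal radii. We scan the phonon momentum along $\vec q=2(\vec k-t\hat n)$. For any smooth function $\Phi(\vec k_1,\vec k_2)$,
$$\int d\mu_q\,\Phi=\sigma(t)\,(A_0+A_1t+A_2t^2)+B(t)+O(t^3\ln|t|),\tag{5}$$
where $B$ is a quadratic polynomial. The factor $\sigma$ is the step function $\Theta(\pm t)$ if both curvatures have sign $\pm$, and is $\ln|t|$ at a saddle. These singularities are well known in normal metals.$^{13}$ We derive Equation (5) because we need a rule for its coefficients.

Put $\vec k_{1,2}=\vec k-t\hat n\pm\vec u$, and separate the region of small $\vec u$ with a smooth cutoff. Outside this region the two normals are independent, so $\xi_1$ and $\xi_2$ can serve as integration variables, and the integral is smooth in $t$. Inside it, replace $\xi_{1,2}$ by the signed distances $d_{1,2}$ from the Fermi surface. This only absorbs two velocities into $w$. The constraint $d_1=d_2$ defines a smooth surface through $\vec u=0$. On it, $(d_1+d_2)/2+t$ vanishes to second order at $\vec u=0$, with Hessian $M^{-1}$ when $t=0$.

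By the Morse lemma with parameters,$^{14}$ a smooth function with a nondegenerate critical point becomes exactly quadratic in coordinates that depend smoothly on the parameters. We may therefore write $(d_1+d_2)/2=z\tilde z-t$. At a saddle $z$ and $\tilde z$ are real, and otherwise $\tilde z=\pm z^*$. To lowest order,
$$\vec u=z\,\vec e_1+\tilde z\,\vec e_2,\qquad M=\vec e_1\otimes\vec e_2+\vec e_2\otimes\vec e_1,\tag{6}$$
with tangent vectors $\vec e_1,\vec e_2$ that may be complex. What remains is the integral of $f\,\delta(z\tilde z-t)$ over the coordinate plane. Here $f=W\Phi$, and the weight $W(z,\tilde z,t)$ is smooth, compactly supported, and positive at the origin.

Expand $f$ through sixth order in $z$ and $\tilde z$. When the curvatures have the same sign, we are averaging over a circle. Only the monomials $(z\tilde z)^n=t^n$ survive, and the remainder is $O(|t|^{7/2})$.

At a saddle, multiply each monomial by $\chi(z)\chi(\tilde z)$, where $\chi$ is a smooth even cutoff equal to one near zero. For small $t$, $\chi(z)\chi(t/z)=\chi(z)-[1-\chi(t/z)]$. Hence
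$$\int\frac{dz}{|z|}\,z^m\Big(\frac tz\Big)^n\chi(z)\chi(t/z)=
\begin{cases}c_1t^n+c_2t^m,&m\ne n,\\ t^n(c_3-2\ln|t|),&m=n,\end{cases}$$
with constants $c_i$. The remainder of $f$ has the form $z^4f_1+\tilde z^4f_2$, with $f_1,f_2$ smooth and compactly supported. The first term contributes $\int dz\,|z|^3f_1(z,t/z,t)$. This has three continuous derivatives in $t$, since each derivative costs at most one power of $z$. The second term is treated in the same way. This proves Equation (5). It also shows that in both cases the series $\sum A_jt^j$ follows from the Taylor series of $W\Phi$, up to a constant factor, by the rule
$$z^m\tilde z^n\,t^l\ \longrightarrow\ \delta_{mn}\,t^{n+l}.\tag{7}$$
Any nonelectronic damping that is smooth in $\vec q$ leaves the $A_j$ unchanged.

The first experiment measures the linewidth of a branch with frequency $\omega>2\Delta_{\max}$, in the normal and superconducting states. Substituting $s=\omega^2\cos^2\psi+(a+b)^2\sin^2\psi$ in Equation (3) gives
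$$\frac{\Gamma}{2\omega}=\int d\mu_q\,F,\qquad F=\frac1\omega\int_0^{\pi/2}\frac{s-\beta}{\sqrt{s-\alpha}}\,d\psi.\tag{8}$$
In the normal state $F=1$. For $a=b$ at threshold, $F=(\pi/2)\cos^2[(\theta_1-\theta_2)/2]$, in agreement with Ref. 7.

Since $\alpha\le\beta\le s\le\omega^2$, the integrand is bounded and $F$ is continuous in the momenta. That suffices for the leading singularity. As $t\to0$, either the circle shrinks to $\vec u=0$ or the logarithmically divergent weight concentrates there. The ratio of the steps, or of the coefficients of the logarithms, in the two states is therefore $F$ at $\vec k_1=\vec k_2=\vec k$:
$$R=\int_0^{\pi/2}\sqrt{\cos^2\psi+x^2\sin^2\psi}\;d\psi,\qquad x=\frac{2g(\vec k)}{\omega}.\tag{9}$$
This is the attenuation ratio of an isotropic superconductor,$^{15}$ evaluated with the gap at one point. It increases strictly from $1$ to $\pi/2$, so one ratio determines $g(\vec k)$.

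The branch need not cross the threshold, and it may be flat. In contrast, the crossings of a flat branch of frequency $\omega_0$ cannot determine an anisotropic gap even in two dimensions. Replacing $g$ by $g/2+\omega_0/4$ halves $a+b-\omega_0$ and moves none of them.

The same measurement tests the parity. For a unitary triplet state with spin-independent coupling, ${\rm Re}\,\Delta_1\Delta_2^*$ in Equation (1) becomes $-{\rm Re}\,\vec d(\vec k_1)\cdot\vec d^{\,*}(\vec k_2)$, because the vector $\vec d$ is odd. At coincident momenta $\beta$ is then $4g^2$ rather than zero, and
$$R=(1-x^2)\int_0^{\pi/2}\frac{\cos^2\psi\;d\psi}{\sqrt{\cos^2\psi+x^2\sin^2\psi}}.\tag{10}$$
This is the Mattis-Bardeen function,$^{15}$ which decreases strictly from $1$ to $0$. Away from nodes, every singlet gap strengthens the anomaly at $2\vec k$, and every unitary triplet gap weakens it.

We now return to singlet pairing and determine the phase. The second experiment measures the lineshape of a branch that does not mix with others. The lineshape gives the phonon propagator by the Kramers-Kronig relation, and the imaginary part of the inverse propagator gives $\Gamma(\vec q,\omega)$. Equation (3) is Abel's equation, whose solution is
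$$P(\vec q,s)=\frac2\pi\,\frac{\partial}{\partial s}\int_0^{\sqrt s}\frac{\omega\,\Gamma(\vec q,\omega)\,d\omega}{\sqrt{s-\omega^2}}.\tag{11}$$
For $s>4\Delta_{\max}^2$, Equation (5) applies with $\Phi=\rho$ and defines three measured functions $A_j(s)$. The first is
$$A_0(s)\propto\rho_0(s)\equiv(1-4g^2/s)^{-1/2},\tag{12}$$
where now $g=g(\vec k)$. Two values of $s$ determine $g$, so no normal-state measurement is needed.

To find the other two functions where $g\ne0$, put $\gamma=(a+b)^2-4g^2$ and factor Equation (4):
$$\frac\rho{\rho_0}=\Big(1-\frac\beta s\Big)\Big(1-\frac\alpha s\Big)^{-1/2}\Big(1-\frac\gamma{s-4g^2}\Big)^{-1/2}.\tag{13}$$
Count $z$ and $\tilde z$ as first order and $t$ as second order. By rule (7), $A_j$ involves only terms of order $2j$. Each of $\alpha$, $\beta$ and $\gamma$ is even in $\vec u$ and vanishes at $\vec u=0$, $t=0$, so each begins at second order. At most $j$ of them can occur in any term of $A_j$. Since $W$ does not depend on $s$,
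$$\frac{A_j(s)}{A_0(s)}=\frac{N_j(s)}{s^j\,(s-4g^2)^j},\tag{14}$$
where $N_j$ is a polynomial of degree at most $2j$. Five values of $s$ thus determine both $N_1$ and $N_2$. They give the numbers
$$r_j=N_j(0)/(-4g^2)^j,\tag{15}$$
which are the coefficients of the poles $s^{-j}$ at $s=0$.

*These coefficients do not depend on the coupling.* A pole of order $j$ at $s=0$ requires $j$ factors of $\alpha$ or $\beta$, and these exhaust the available order $2j$. No derivative of $W$ can accompany them, and the value of $W$ at the origin cancels against $A_0$. For the same reason we need only the lowest-order expressions
$$\alpha=4U^2,\qquad\beta=4U^2+4V^2,\qquad U=\vec u\cdot\nabla g,\qquad V=g\,\vec u\cdot\nabla\theta,$$
where $\nabla$ is the gradient along the Fermi surface. The coefficients of $1/s$ and $1/s^2$ from the first two factors of Equation (13) are
$$\tfrac12\alpha-\beta=-2U^2-4V^2,\qquad\tfrac38\alpha^2-\tfrac12\alpha\beta=-2U^4-8U^2V^2.$$

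Define
$$G=\nabla g\cdot M\nabla g,\qquad J=g^2\,\nabla\theta\cdot M\nabla\theta,$$
$$X=g\,\nabla\theta\cdot M\nabla g,\qquad Y=g\,\nabla\theta\cdot(\hat n\times\nabla g).$$
Equations (6) and (7) give
$$U^2\to tG,\qquad V^2\to tJ,\qquad U^4\to\tfrac32t^2G^2,\qquad U^2V^2\to t^2\big(X^2+\tfrac12GJ\big).$$
Consequently
$$r_1=-2G-4J,\qquad r_2=-3G^2-4GJ-8X^2.\tag{16}$$
The quantity $G$ is already known from the magnitude. Using the Gram identity $GJ-X^2=Y^2\det M$, we obtain
$$J=-\frac{r_1+2G}4,\qquad X^2=\frac{Gr_1-G^2-r_2}8,\qquad Y^2=\frac{GJ-X^2}{\det M}.\tag{17}$$
Wherever $G\ne0$, the phase gradient is
$$\nabla\theta=\frac{X\,\nabla g+Y\,\hat n\times M\nabla g}{g\,G}.\tag{18}$$
To check this, take its scalar product with the independent vectors $M\nabla g$ and $\hat n\times\nabla g$. Equations (12), (17) and (18) are the inversion. They are local, and they hold at convex and saddle points alike.

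Only the signs of $X$ and $Y$ remain. Call two gaps equivalent if they are related by a constant phase, possibly combined with complex conjugation. Equation (1) cannot distinguish such gaps. Our main result is the following.

*Suppose a connected sheet contains an open patch of regular points on which $g$ and $G$ are nonzero. Then, whatever the coupling, at most two inequivalent gaps on that sheet are compatible with $\Gamma(\vec q,\omega)$. There is only one if $X$ or $Y$ vanishes throughout the patch, or if at some point of the patch*
$$\nabla(X/G)\times\nabla g\ne0.\tag{19}$$

To prove this, take the patch to be a small disk. Any other gap and coupling with the same damping have the same $A_j$, and hence the same $g$, $X^2$ and $Y^2$. An analytic function on a disk is fixed by its square up to one overall sign, so there are at most four pairs $(\pm X,\pm Y)$. Conjugation reverses both signs, which leaves two classes. Two gaps in the same class are equivalent on the disk by Equation (18), and therefore on the whole sheet by analyticity. The classes coincide if $X$ or $Y$ vanishes identically. Finally, if a phase $\tilde\theta$ belongs to $(X,-Y)$, then
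$$\nabla(\theta+\tilde\theta)=\frac{2X}{gG}\,\nabla g.$$
The right side must have zero surface curl, which contradicts condition (19). This completes the proof.

Real gaps have $X=Y=0$, so they are recovered uniquely, including their sign changes. For complex gaps, condition (19) is generic. At a point with $G\neq0$, changing the second derivatives of $\theta$ changes $\nabla(X/G)$ arbitrarily, so a small perturbation makes the condition hold. The condition can also be tested on the data, since it does not depend on the sign of $X$.

The bound of two is attained. Take a small spherical Fermi surface, with its radius as the unit of momentum, a constant coupling, and
$$\Delta_\pm=\Delta_0\,(k_x\pm ik_y)^2\,(1+ik_z^2).\tag{20}$$
These gaps are inequivalent. For any $\vec q$, reflection in a plane containing $\vec q$ and the $z$ axis turns $\Delta_+$ into a constant phase times $\Delta_-$. Using this reflection as a change of variables in Equation (1) shows that the two gaps give the same damping at every momentum and frequency. No analysis of $\Gamma$ can separate them.

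The result leaves out sheets on which $G$ vanishes identically. If such a sheet has a convex patch, its gap magnitude is constant. Equation (17) then still shows whether the phase varies, but we do not claim to reconstruct it.

Relative phases between sheets come from interband anomalies. Suppose that $\vec k_1$ and $\vec k_2$ lie on different sheets and have parallel or antiparallel normals. Then $\xi(\vec q-\vec k_1)$, restricted to the first sheet, has a critical point. Assume that it is nondegenerate, that $w>0$ there, and that there is no other such pair for this $\vec q$ apart from the exchanged one. The argument for Equation (5) gives $A_0\propto\rho$, evaluated at this pair. Since $a$ and $b$ are known, Equation (4) yields $\beta$, and hence $\cos(\theta_1-\theta_2)$ away from nodes. For real gaps this fixes the relative sign.

We next bound the error in passing from Equation (1) to Equation (2). It matters close to the Kohn surface, where the fine structure of Refs. 11 and 12 appears. Measure $t$ in units of the Fermi momentum and energies in units of $\Delta_{\max}$, and let $\epsilon=\Delta_{\max}/E_F\to0$ with the shapes of $\xi$, $\Delta$ and $w$ fixed. Because Equations (12) and (14) contain finitely many parameters, narrow smooth averages over $s$ can replace values at single points. Integrating Equation (11) by parts writes such an average as $\int\Psi\,\Gamma\,d\omega$, with $\Psi$ smooth and of bounded support. Only bounded $\xi_1$ and $\xi_2$ then contribute.

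At fixed $\xi_1$ and $\xi_2$, Equation (1) integrates along a curve that Equation (2) replaces by the curve on the Fermi surface. Let $\eta=\epsilon/|t|\ll1$. Away from $\vec u=0$ the curves and their weights differ by $O(\epsilon)$. Near $\vec u=0$, apply the Morse lemma with $\xi_1-\xi_2$ as a second parameter. The curves become level sets of $z\tilde z$ whose values differ by a factor $1+O(\eta)$. A dilation maps one onto the other, preserving the delta-function measure and changing the momenta and $W$ by $O(\eta)$.

The derivatives of $C$ with respect to $\Delta_i$ are $O(1/|\xi_i|)$, and $0\le C\le1$. The integrand therefore changes by at most a constant times $\sum_i\min(1,\eta/|\xi_i|)$. The total weight of a curve is $O(\ln|t|^{-1})$, so the error is $O(\eta\ln\eta^{-1}\ln|t|^{-1})$.

Now choose six nonzero numbers $t_i$ at which the six functions $t^j$ and $t^j\sigma(t)$, $j\le2$, are linearly independent. Fit Equation (5) at the points $t=ht_i$. The products $h^jA_j$ are fixed linear combinations of the six values. If these have measurement error $\nu$, then, up to logarithms,
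$$\delta A_j=O\!\left(h^{-j}\,[\,h^3+\epsilon/h+\nu\,]\right).\tag{21}$$
With $h=\epsilon^{1/4}$ and $\nu\le\epsilon^{3/4}$, the errors in $A_0$, $A_1$ and $A_2$ are at most of order $\epsilon^{3/4}$, $\epsilon^{1/2}$ and $\epsilon^{1/4}$. All vanish in the weak-coupling limit, and the fine structure never has to be resolved.

These results are for a clean BCS model. Strong coupling, disorder, and vertex corrections, including the Kohn singularity in the screening of the coupling, have not been treated. The two experiments also differ greatly in difficulty. The first needs only the leading anomaly in a linewidth, whereas $A_2$ requires a precision that we do not expect from present spectrometers. An intermediate measurement is therefore of interest. At a convex point $M$ is definite, so $J$ vanishes only if $\nabla\theta$ does. A nonzero value of $r_1+2G$, which needs only $A_0$ and $A_1$, would show that the bulk order parameter breaks time-reversal symmetry.
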